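\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\tu}{\tilde u}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
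\renewcommand{\hat}{\widehat}

\title{Sharp Minimax Rates for Sparse Covariance Operator Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimax risk, in operator norm, of estimating a covariance operator under weighted $L_q$-sparsity. The rate is a function of the sparsity level, norm and trace of the operator, and it is sharp up to constants for all values of these parameters and of the sample size. The expected supremum of the process, which governs earlier bounds, does not appear. Our estimator is a variant of adaptive thresholding that needs eight moments and no regularity of the sample paths, and its threshold can be selected from the data. The main tool is a dimension-free bound, with no logarithmic factor, for sums of independent random operators.
\end{abstract}

\section{Introduction}

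This paper studies how accurately a sparse covariance operator $C$ can be estimated from $N$ independent copies of a random field $u$ on $D=[0,1]^d$. We work with the class introduced by Al-Ghattas and Sanz-Alonso \cite{AS} for fields whose marginal variance changes by orders of magnitude across the domain. Writing $k$ for the covariance function and $\sigma^2(x)=k(x,x)$, this class is
\begin{equation}\label{eq:class}
\mcK_q^*(R):=\Bigl\{C\succeq0:\ \sup_{x\in D}\int_D\bigl(\sigma(x)\sigma(y)\bigr)^{1-q}|k(x,y)|^q\,dy\le R\Bigr\},\qquad 0\le q<1,
\end{equation}
where $0^0:=0$. (Our $R$ is their $R_q^q$, and we allow $C$ to be singular.) The main theorem of \cite{AS} states that adaptive thresholding satisfies, with high probability,
\begin{equation}\label{eq:AS}
\|\hat C-C\|\lesssim R\Bigl(\frac{\omega^2}{N}\Bigr)^{(1-q)/2},\qquad \omega:=\E\sup_{x\in D}\frac{v(x)}{\sigma(x)},
\end{equation}
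where $v$ is the centered Gaussian process with covariance $k$. The field is assumed to be sub-Gaussian and almost everywhere continuous, with $\var(u(x)u(y))$ bounded below by a multiple of $\sigma^2(x)\sigma^2(y)$. The threshold is computable from the data when $u$ is Gaussian.

The quantity $\omega$ is sensitive to the behavior of the field on sets of tiny volume, which the operator norm barely sees. We show that it can be dispensed with. Over the operators in $\mcK_q^*(R)$ with $\|C\|\le\Lambda$ and $\tr C\le T$, the minimax risk is of order
\begin{equation}\label{eq:Psi}
\Psi:=\min\Bigl\{\Lambda,\ \sqrt{\frac{\Lambda T}{N}},\ R\Bigl(\frac{\ell}{N}\Bigr)^{(1-q)/2}\Bigr\},\qquad
\ell:=\log\Bigl(e+\frac{\Lambda T}{R^2N^q}\Bigr).
\end{equation}
This holds for every $N\ge1$, $q\in[0,1)$ and $0<\Lambda\le R\wedge T$; the last condition costs nothing, since $\|C\|\le R\wedge T$ on the class. With $\Lambda=\|C\|$ and $T=\tr C$ one always has $\ell\lesssim1+\omega^2$, while $\ell$ can be bounded when $\omega=\infty$. The upper bound uses only an $L_8$--$L_2$ moment equivalence, and a single estimator attains it without knowing $q$, $R$, $\Lambda$ or $T$ whenever the risk is a small fraction of $\Lambda$.

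At the optimal threshold many entries survive by chance, so the usual argument through uniform control of the sample covariance function is unavailable. We must instead exhibit cancellation among the false positives. For this we modify the estimator so that a false positive contains the product of two independent centered errors, and we prove an operator version of an inequality of Lata\l a \cite{Lat}.

\subsection{Related Work}

\subsubsection{Finite Dimension}
Thresholding of $p\times p$ sample covariance matrices goes back to Bickel and Levina \cite{BL} and El Karoui \cite{EK}. Cai and Liu \cite{CL} introduced entry-dependent thresholds and the matrix version of \eqref{eq:class}, and Avella-Medina et al.\ \cite{ABFL} treated data with four moments by thresholding robust pilot estimators. The resulting rate is $R(\log p/N)^{(1-q)/2}$. Cai and Zhou \cite{CZ} proved it optimal when $p\ge N^\beta$ for some $\beta>1$ and $R\lesssim N^{(1-q)/2}(\log p)^{-(3-q)/2}$. Our lower bound uses their family of matrices, with an affinity calculation that needs neither restriction.

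The closest precedent for the logarithm in \eqref{eq:Psi} is due to Deshpande and Montanari \cite{DM}. In a Gaussian spiked model with identity noise, whose spikes are supported on $s$ coordinates in total, they showed that soft thresholding has error of order $s\sqrt{(1\vee\log(p/s^2))/N}$. The idea of lowering the threshold and bounding the norm of the surviving noise is theirs. Their proof uses nets and Gaussian concentration, and ours is different. Bounds for the sample covariance multiplied entrywise by a fixed mask appear in \cite{LV,CGT}; they carry factors of $\log p$ that we cannot afford.

\subsubsection{Infinite Dimension}
Without sparsity, the error of the sample covariance of (sub-)Gaussian data is controlled by the effective dimension $\tr C/\|C\|$ \cite{KL}, and robust estimators achieve the same rate under four moments \cite{CG,AZ}. For sparse operators, Al-Ghattas, Chen, Sanz-Alonso and Waniorek analyzed universal thresholding in terms of an expected supremum \cite{ACSW1}. In \cite{ACSW2} they gave a matching lower bound over a class indexed by that supremum, through a reduction to step functions that we also use. Their bound concerns the hardest field with a given expected supremum, so it is compatible with \eqref{eq:Psi}. The same paper obtains the logarithm of the effective dimension for tapering estimators of banded operators, where the location of the large entries is known.

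\subsection{Outline}
Section~\ref{sec:main} states the results: an oracle inequality (Theorem~\ref{thm:oracle}), the minimax rate (Theorem~\ref{thm:minimax}) and a data-driven estimator (Theorem~\ref{thm:adaptive}). Section~\ref{sec:error} proves the oracle inequality, using a bound for random operators established in Section~\ref{sec:operators}. Sections~\ref{sec:minimax} and~\ref{sec:adaptive} prove the other two theorems, and Section~\ref{sec:conclusions} lists what remains open.

\paragraph{Notation}
We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on the parameter $\kappa$ of Assumption~\ref{ass:main}, and $a\asymp b$ if also $b\lesssim a$. A kernel is identified with its integral operator, whose operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The pointwise product of kernels is $g\circ h$. We often use that $|h|\le g$ pointwise implies $\|h\|\le\|g\|$. Finally, $[a]_b:=\max\{-b,\min\{a,b\}\}$.

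\section{Main Results}\label{sec:main}

\subsection{Setting and Estimators}

Let $u,u_1,\dots,u_N$ be i.i.d., centered, jointly measurable random fields on $D$ with $0<\E\|u\|_{L_2(D)}^2<\infty$. The covariance operator $C$ acts on $L_2(D)$ and has kernel $k(x,y)=\E[u(x)u(y)]$.

\begin{assumption}\label{ass:main}
For some $\kappa\ge2$ and all $f\in L_2(D)$, $\ (\E\langle u,f\rangle^8)^{1/8}\le\kappa\,(\E\langle u,f\rangle^2)^{1/2}$.
\end{assumption}

Gaussian fields satisfy this with $\kappa=2$, and sub-Gaussian fields with $\kappa$ proportional to their $\psi_2$--$L_2$ equivalence constant. By Lebesgue's differentiation theorem for $x\mapsto u(x)\in L_2(\P)$ and Fatou's lemma, the assumption implies $\E u(x)^8\le\kappa^8\sigma(x)^8$ for almost every $x$. Some of our results need only the weaker condition
\begin{equation}\label{eq:four}
\E u(x)^4\le\kappa^4\sigma(x)^4\qquad\text{for almost every }x\in D.
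\end{equation}

Let $n=\lfloor N/4\rfloor$ and let $I_0,\dots,I_3$ be disjoint sets of $n$ sample indices. Form as many disjoint blocks of size $\lceil16\kappa^4\rceil$ as possible in $I_0$, and let $\hat\sigma^2(x)$ be the median of the block averages of $u_i(x)^2$. Given $t\ge1$, put $\rho=\sqrt{t/n}$ and define the truncated sample covariance functions
\[
\hat k_j(x,y):=\frac1n\sum_{i\in I_j}\bigl[u_i(x)u_i(y)\bigr]_{\hat\sigma(x)\hat\sigma(y)/\rho},\qquad j=1,2,3.
\]
The \emph{ratio threshold estimator} $\hat C_t$ is the integral operator with kernel
\begin{equation}\label{eq:estimator}
\frac{\hat k_1(x,y)\,\hat k_2(x,y)}{\hat k_3(x,y)}\ \one\bigl\{|\hat k_3(x,y)|>K\rho\,\hat\sigma(x)\hat\sigma(y)\bigr\},\qquad K:=130+8\kappa^4,
\end{equation}
understood as zero when the indicator vanishes. Where $k(x,y)$ is well above the threshold, the ratio estimates it about as accurately as each $\hat k_j(x,y)$ does. Where $k(x,y)$ is small, the numerator is essentially a product of two centered errors that are independent of each other and of the decision to keep the entry.

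\subsection{Error Bound for the Ratio Threshold Estimator}

Our first result makes no sparsity assumption. Define
\[
\mcB(\rho):=\bigl\|\min\{|k(x,y)|,\rho\,\sigma(x)\sigma(y)\}\bigr\|,\qquad
V:=\sqrt{\frac{\|C\|\tr C}{N}}+\frac{\tr C}{N}.
\]
The function $\mcB$ is nondecreasing and $\mcB(a\rho)\le a\mcB(\rho)$ for $a\ge1$. The quantity $V$ is the order of the error of the sample covariance for Gaussian data \cite{KL}.

\begin{theorem}\label{thm:oracle}
There are constants $c_0\in(0,1)$ and $c_1$, depending only on $\kappa$, such that under Assumption~\ref{ass:main}, for every $1\le t\le c_0N$, the bound
\begin{equation}\label{eq:oracle}
\|\hat C_t-C\|\le c_1\Bigl(\mcB\bigl(\sqrt{t/N}\bigr)+e^{-t}V\Bigr)
\end{equation}
holds both in expectation and with probability at least $1-e^{-t}$. If only \eqref{eq:four} is assumed, the same is true with $\tr C/\sqrt N$ in place of $V$.
\end{theorem}

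Since $\min\{a,b\}\le a^qb^{1-q}$, the Schur test gives
\begin{equation}\label{eq:schur}
\mcB(\rho)\le R\rho^{1-q}\quad\text{and}\quad\|C\|\le\mcB(1)\le R\qquad\text{for }C\in\mcK_q^*(R).
\end{equation}

\begin{corollary}\label{cor:rate}
Let $C\in\mcK_q^*(R)$, $\tr C\le T$ and $\|C\|\le\Lambda$, where $\Lambda\ge RN^{-(1-q)/2}$; the choice $\Lambda=R$ is always allowed. Under Assumption~\ref{ass:main}, for every $\ell\le t\le c_0N$,
\[
\|\hat C_t-C\|\lesssim R\,(t/N)^{(1-q)/2}
\]
in expectation and with probability at least $1-e^{-t}$. Under \eqref{eq:four} alone, this holds with $\ell$ replaced by $\log(e+T/(RN^{q/2}))$.
\end{corollary}

\begin{proof}
Put $a=RN^{-(1-q)/2}\le\Lambda$ and $L=\Lambda T/(R^2N^q)$. Then $\sqrt{\Lambda T/N}=a\sqrt L$ and $T/N=a^2L/\Lambda\le aL$, so
\begin{equation}\label{eq:Vbound}
e^{-\ell}V\le2RN^{-(1-q)/2}.
\end{equation}
Combine this with \eqref{eq:oracle} and \eqref{eq:schur}. For the last claim, use $T/\sqrt N=aT/(RN^{q/2})$.
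\end{proof}

\begin{remark}[Comparison to the Expected Supremum]\label{rem:sup}
Corollary~\ref{cor:rate} gives back the rate \eqref{eq:AS} under \eqref{eq:four} alone. Indeed, by Sudakov's inequality \cite[Theorem 3.18]{LT}, the set $\{\sigma>0\}$ is covered by at most $e^{c\omega^2}$ balls of radius $1/2$ in the canonical metric of $v/\sigma$. One such ball $S$ has $\int_S\sigma^2\ge e^{-c\omega^2}\tr C$, and any two of its points have correlation at least $1/2$. Testing $C$ on $\sigma\one_S$ shows that $\|C\|\ge\frac12\int_S\sigma^2$. Hence
\[
\frac{\tr C}{R}\le\frac{\tr C}{\|C\|}\le2e^{c\omega^2},
\]
and $t\asymp\omega^2$ is admissible whenever $1\lesssim\omega^2\lesssim N$.

There is no reverse inequality. Partition $D$ into boxes $D_{ij}$ of volume $2^{-j}/p$, for $i\le p$ and $j\ge1$, and let $u$ equal independent standard normal variables on the boxes. Then $\omega=\infty$, so \eqref{eq:AS} is void. But $\tr C=1$ and we may take $R=\|C\|=1/(2p)$ with $q=0$, so $\hat C_t$ has relative error $\lesssim\sqrt{\log(ep)/N}$ for $t\asymp\log(ep)\le c_0N$. The relative error of the sample covariance is at least of order $\sqrt{p/N}$.
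\end{remark}

\subsection{Minimax Rate}

Let $\mcP(q,R,\Lambda,T)$ be the set of laws of $u$ that satisfy Assumption~\ref{ass:main} and have $C\in\mcK_q^*(R)$, $\|C\|\le\Lambda$ and $\tr C\le T$.

\begin{theorem}\label{thm:minimax}
For all $N\ge1$, $q\in[0,1)$ and $0<\Lambda\le R\wedge T$, with $\Psi$ as in \eqref{eq:Psi},
\[
\inf_{\hat C}\ \sup_{\mcP(q,R,\Lambda,T)}\E\|\hat C-C\|\asymp\Psi .
\]
The lower bound already holds for Gaussian laws. Moreover, every estimator has error at least $\Psi/1280$ with probability at least $1/7$ under some Gaussian law in the class.
\end{theorem}

The constants do not depend on $q$ or $d$. Sparsity is of no help until the effective dimension $T/\Lambda$ reaches $(R/\Lambda)^2N^q$. Beyond that point the risk grows only with the logarithm of the ratio of these two numbers.

\begin{remark}[Covariance Matrices]
Let $p\ge10$ and $R\ge3$, and consider Gaussian vectors in $\R^p$ with $\|\Sigma\|\le1$ and $\max_i\sum_j|\Sigma_{ij}|^q\le R$. The minimax risk in spectral norm is of order
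\[
\min\Bigl\{1,\ \sqrt{\frac pN},\ R\Bigl(\frac{\log(e+p/(R^2N^q))}{N}\Bigr)^{(1-q)/2}\Bigr\}.
\]
For the upper bound, view a vector as a step function and apply Theorem~\ref{thm:minimax} with $\Lambda=1$ and $T=p$. For the lower bound, use the matrices $\Sigma/10$ of Section~\ref{ssec:lower} with parameters $(R/3,p/10)$ in place of $(R,T)$, padded with zeros. This extends the rate of \cite{CZ} for such balls to all relative sizes of $p$, $N$ and $R$.
\end{remark}

\subsection{Data-driven Threshold}

\begin{theorem}\label{thm:adaptive}
For each integer $1\le t_0\le c_0N$ there is an estimator $\hat C^{\mathsf A}$, depending only on the data, $\kappa$ and $t_0$, such that under Assumption~\ref{ass:main}, with probability at least $1-4e^{-t_0}$,
\begin{equation}\label{eq:adaptive}
\|\hat C^{\mathsf A}-C\|\lesssim t_0^{3/2}V\ \wedge\min_{t\in\mathbb N,\ t_0\le t\le c_0N}\Bigl(\mcB\bigl(\sqrt{t/N}\bigr)+e^{-t/2}V\Bigr).
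\end{equation}
On this event the following bounds hold simultaneously for all admissible $q,R,\Lambda,T$:
\begin{enumerate}
\item[(i)] $\|\hat C^{\mathsf A}-C\|\lesssim R((t_0+\ell)/N)^{(1-q)/2}$, in the setting of Corollary~\ref{cor:rate} with $3\ell\le c_0N$;
\item[(ii)] $\|\hat C^{\mathsf A}-C\|\lesssim t_0^{3/2}\Psi$, in the setting of Theorem~\ref{thm:minimax} with $\Psi\le\sqrt{c_0/3}\,\Lambda$.
\end{enumerate}
\end{theorem}

Part (i) supplies a data-driven threshold for non-Gaussian fields, for which \cite{AS} suggests cross-validation without a guarantee. By part (ii), at any fixed confidence level $\hat C^{\mathsf A}$ is rate optimal over every class on which the zero estimator is not.

\section{Error Analysis for the Ratio Threshold Estimator}\label{sec:error}

This section proves Theorem~\ref{thm:oracle}. Lemmas~\ref{lem:moments} and~\ref{lem:decomp} split the error into a part dominated by the true correlations and a part made of false positives. These are bounded in Lemmas~\ref{lem:signal} and~\ref{lem:noise}, both of which rely on the variance bound in Lemma~\ref{lem:variance}. Here $\Lambda=\|C\|$ and $T=\tr C$, and $c_0$ is small enough that $n\ge N/8$ and $\rho\le1$.

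We discard the set $\{\sigma=0\}$, on which the true and estimated kernels vanish, and put
\[
\nu(dx):=\sigma^2(x)\,dx,\qquad\tu:=u/\sigma,\qquad r(x,y):=\frac{k(x,y)}{\sigma(x)\sigma(y)}.
\]
The unitary map $f\mapsto f/\sigma$ from $L_2(D)$ to $L_2(\nu)$ turns a kernel $h(x,y)$ into $h(x,y)/(\sigma(x)\sigma(y))$. All norms and integrals in this section are taken with respect to $\nu$, which has mass $T$. Let $F$ be the kernel \eqref{eq:estimator} after this normalization, so that $\|\hat C_t-C\|=\|F-r\|$.

Let $D_0:=\{x:\frac12\le\hat\sigma^2(x)/\sigma^2(x)\le2\}$. \emph{In the five lemmas below we condition on the samples in $I_0$ and restrict $\nu$ and all kernels to $D_0$.} This restriction increases none of $\Lambda$, $T$ and $\mcB$. On $D_0\times D_0$ we have $\alpha(x,y):=\hat\sigma(x)\hat\sigma(y)/(\sigma(x)\sigma(y))\in[\frac12,2]$. Define
\[
\zeta(x,y):=[\tu(x)\tu(y)]_{\alpha(x,y)/\rho},\qquad\bar r:=\E\zeta,\qquad Y:=\zeta-\bar r,\qquad z_j:=\frac1{n\rho}\sum_{i\in I_j}Y_i,
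\]
where $Y_i$ is the copy of $Y$ built from $u_i$. The normalized version of $\hat k_j$ is $\hat r_j=\bar r+\rho z_j$, and $z_1,z_2,z_3$ are independent symmetric kernels. For pairs $e,e'\in D_0^2$ let $\Gamma(e,e'):=\E[Y(e)Y(e')]$. Finally, set
\[
\Lambda_t:=\Lambda+\rho^2T,\qquad\epsilon:=e^{-12t},\qquad K_0:=64+\kappa^4,\qquad\eta(z):=(|z|-K_0)_+^4 .
\]
Note that $T/n\le\Lambda_t$. Pointwise statements are meant almost everywhere.

\begin{lemma}\label{lem:moments}
Under \eqref{eq:four}, $|Y|\le4/\rho$, $\E Y^2\le\kappa^4$ and $|\bar r-r|\le2\kappa^4\rho$ pointwise. If $z$ is one of the $z_j$, possibly with one summand removed, then
\begin{equation}\label{eq:tail}
\E(|z|+4-K_0)_+^m\lesssim\epsilon\qquad\text{pointwise, for }1\le m\le8.
\end{equation}
Under Assumption~\ref{ass:main}, also $\E Y^4\lesssim1$ and $|\bar r-r|\lesssim\rho^3$ pointwise, and
\begin{align}
\E\langle Y(x,\cdot),f\rangle^2&\lesssim\Lambda_t\|f\|^2\qquad\text{for all }f\in L_2(\nu),\label{eq:row}\\
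\|\Gamma\|_{\HS}&\lesssim\Lambda_tT.\label{eq:Gamma}
\end{align}
\end{lemma}

\begin{proof}
Let $w=\tu(x)\tu(y)$ and $\delta=w-\zeta$. Then $|\zeta|\le|w|\wedge(2/\rho)$ and $|\delta|\le|w|\one\{|w|>1/(2\rho)\}$. Under \eqref{eq:four} we have $\E w^2\le\kappa^4$, which gives the first three bounds. The summands of $z$ are bounded by $4/t$ and their variances sum to at most $\kappa^4/t$. Bernstein's inequality yields $\P(|z|>a)\le2e^{-at/5}$ for $a\ge\kappa^4$. Hence $\P(|z|>K_0-4+a)\le2\epsilon e^{-a/5}$ for $a\ge0$, and \eqref{eq:tail} follows.

Under Assumption~\ref{ass:main} we have $\E w^4\le\kappa^8$, so $\E Y^4\lesssim1$, $\E|\delta|\lesssim\rho^3$ and $\E\delta^2\lesssim\rho^2$. By Cauchy--Schwarz,
\[
\E\langle Y(x,\cdot),f\rangle^2\le2\E\bigl[\tu(x)^2\langle\tu,f\rangle^2\bigr]+2\|f\|^2\E\|\delta(x,\cdot)\|^2\lesssim(\Lambda+\rho^2T)\|f\|^2 .
\]
As operators on $L_2(\nu\otimes\nu)$, $0\preceq\Gamma\preceq2\E[w\otimes w]+2\E[\delta\otimes\delta]$. The trace of $\E[\delta\otimes\delta]$ is $\lesssim\rho^2T^2$. If $\tu'$ is an independent copy of $\tu$, then
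\[
\|\E[w\otimes w]\|_{\HS}^2=\E\langle\tu,\tu'\rangle^4\le\kappa^4\Lambda^2\,\E\|\tu'\|^4\le\kappa^8\Lambda^2T^2 .
\]
This proves \eqref{eq:Gamma}, because the Hilbert--Schmidt norm is monotone on positive operators.
\end{proof}

The decomposition of the error involves the kernels
\[
A:=\min\{|r|/\rho,1\},\qquad H:=\sum_{j=1}^3\eta(z_j)^{1/2},\qquad W:=\frac{\rho}{\hat r_3}\one\{|r|\le\rho,\ |\hat r_3|>K\rho\alpha\}.
\]
Thus $\rho\|A\|\le\mcB(\rho)$, and $W$ is supported on the false positives.

\begin{lemma}\label{lem:decomp}
Under \eqref{eq:four}, pointwise, $|W|\le\one\{\eta(z_3)\ge1\}$, $|Wz_1z_2|\lesssim H$ and
\begin{equation}\label{eq:decomp}
|F-r-\rho Wz_1z_2|\lesssim\rho A+\rho AH+|\bar r-r|H .
\end{equation}
\end{lemma}

\begin{proof}
If $W\ne0$, then $|\bar r|\le3\kappa^4\rho$ and $|\hat r_3|>K\rho/2$. Hence $|W|\le1$ and $|z_3|>K/2-3\kappa^4=K_0+1$. In particular $|W|\le1\wedge H$. Since $z_j^2\lesssim1+H$, we obtain $|W|(1+z_1^2+z_2^2)\lesssim H$.

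Where $|r|\le\rho$, we have $|r|=\rho A$ and $F=\rho Wz_1z_2+\bar rW(z_1+z_2+\bar r/\rho)$. The last term is $\lesssim|\bar r|H$ in absolute value, which gives \eqref{eq:decomp}.

Where $|r|>\rho$, we have $A=1$ and $W=0$. Put $\xi_j=\hat r_j-r$, so that $|\xi_j|\lesssim\rho(1+|z_j|)$. If the entry is discarded, then $|F-r|=|r|\le2K\rho+|\xi_3|$. If it is kept, then $|\hat r_3|\ge\rho$ and
\[
F-r=\xi_1+\xi_2-\xi_3+\frac{(\xi_1-\xi_3)(\xi_2-\xi_3)}{\hat r_3}.
\]
In both cases $|F-r|\lesssim\rho(1+\sum_jz_j^2)\lesssim\rho(1+H)$.
\end{proof}

The next three lemmas are proved under Assumption~\ref{ass:main}.

\begin{lemma}\label{lem:variance}
For $j\in\{1,2,3\}$, almost every $x$, and every $f\in L_2(\nu)$,
\[
\var\int f(y)\,\eta(z_j(x,y))\,\nu(dy)\lesssim\epsilon\Lambda_t\|f\|^2 .
\]
\end{lemma}

\begin{proof}
We omit $j$ and $x$. Let $Z$ be the integral, and let $Z_i$ be the same integral with $z$ replaced by $z^{(i)}:=z-Y_i/(n\rho)$, which is independent of $Y_i$. As $|z-z^{(i)}|\le4$, Taylor's formula gives
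\[
|Z-Z_i|\le\frac{|\langle Y_i,f\eta'(z^{(i)})\rangle|}{n\rho}+\frac6{(n\rho)^2}\int|f|\,(|z^{(i)}|+4-K_0)_+^2\,Y_i^2\,d\nu .
\]
For the first term we apply \eqref{eq:row} conditionally on $z^{(i)}$. For the second we use Cauchy--Schwarz and $\E Y_i^4\lesssim1$. Together with \eqref{eq:tail} and $(n\rho)^2\ge n$, this yields
\[
\E(Z-Z_i)^2\lesssim\epsilon\|f\|^2\Bigl(\frac{\Lambda_t}n+\frac T{n^2}\Bigr)\lesssim\frac{\epsilon\Lambda_t\|f\|^2}{n}.
\]
The Efron--Stein inequality $\var Z\le\sum_i\E(Z-Z_i)^2$ \cite[Theorem 3.1]{BLM} completes the proof.
\end{proof}

\begin{lemma}\label{lem:signal}
It holds that $\E\|A\circ H\|\lesssim\epsilon^{1/4}\bigl(\|A\|+\sqrt{\Lambda_tT}\bigr)$.
\end{lemma}

\begin{proof}
Fix $j$, let $G=A\circ\eta(z_j)^{1/2}$, and define
\[
Q(x,x'):=\int A(x,y)A(x',y)\,\eta(z_j(x,y))\,\nu(dy).
\]
The operator square of $G$ has a nonnegative kernel that is at most $\frac12(Q(x,x')+Q(x',x))$. Therefore $\|G\|^2\le\|Q\|$. By \eqref{eq:tail}, $\|\E Q\|\lesssim\epsilon\|A\|^2$. By Lemma~\ref{lem:variance} and $0\le A\le1$,
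\[
\E\|Q-\E Q\|_{\HS}^2\lesssim\epsilon\Lambda_t\int\Bigl(\int A(x,y)\,\nu(dx)\Bigr)^2\nu(dy)\le\epsilon\Lambda_tT\|A\|^2 .
\]
Thus $\E\|G\|^2\lesssim\sqrt\epsilon\,(\|A\|^2+\Lambda_tT)$. Take square roots and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:noise}
It holds that $\E\|W\circ z_1\circ z_2\|\lesssim\epsilon^{1/4}\sqrt{\Lambda_tT}$.
\end{lemma}

\begin{proof}
The symmetric kernel $M:=W\circ z_1$ is independent of the samples in $I_2$. By Lemma~\ref{lem:decomp} and \eqref{eq:tail}, we have pointwise
\[
M(x,y)^2\lesssim\eta(z_1(x,y))+\eta(z_3(x,y)),\qquad\E M(x,y)^4\lesssim\epsilon .
\]

\emph{Removing heavy rows:} Let $h(x):=\int(\eta(z_1)+\eta(z_3))(x,y)\,\nu(dy)$. By \eqref{eq:tail} and Lemma~\ref{lem:variance}, $\E h(x)\le c\epsilon T$ for some $c=c(\kappa)$, and $\var h(x)\lesssim\epsilon\Lambda_tT$. Put $h_0=2c\sqrt\epsilon\,T$ and $S=\{h>h_0\}$. On $S$ we have $h\le4(h-\E h)^2/h_0$, so
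\[
\E\int_Sh\,d\nu\lesssim\sqrt\epsilon\,\Lambda_tT .
\]
Let $M':=M\one_{S^c\times S^c}$. Since $\E z_2^2\le\kappa^4$ pointwise, it follows that $\E\|(M-M')\circ z_2\|_{\HS}^2\lesssim\sqrt\epsilon\,\Lambda_tT$.

It remains to treat $M'\circ z_2=t^{-1/2}X$, where $X:=n^{-1/2}\sum_{i\in I_2}M'\circ Y_i$. We apply Theorem~\ref{thm:latala} conditionally on the samples in $I_1$ and $I_3$. Write $\E_2$ for the conditional expectation, and $\mathsf v,\gamma,\mu$ for the three parameters of that theorem.

\emph{Controlling $\mathsf v$:} By \eqref{eq:row} and the symmetry of $M'$,
\[
\E_2\|Xf\|^2=\int\E_2\langle Y(x,\cdot),M'(x,\cdot)f\rangle^2\,\nu(dx)\lesssim\Lambda_t\iint M'(x,y)^2f(y)^2\,\nu(dx)\nu(dy)\lesssim\Lambda_th_0\|f\|^2 .
\]
Hence $\mathsf v^2\lesssim\sqrt\epsilon\,\Lambda_tT$.

\emph{Controlling $\gamma$:} The conditional covariance of $X$ has kernel $M'(e)M'(e')\Gamma(e,e')$. Since $\E[M(e)^2M(e')^2]\lesssim\epsilon$, the bound \eqref{eq:Gamma} gives $\E\gamma^4\lesssim\epsilon\Lambda_t^2T^2$.

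\emph{Controlling $\mu$:} The operator $M'\circ Y$ is a compression of $M\circ Y$, so $\mu^4\le n^{-1}\E_2\tr[(M\circ Y)^4]$. For $x_1,\dots,x_4\in D_0$, let $e_l=(x_l,x_{l+1})$ with $x_5=x_1$, and let $\Gamma_{ll'}=\Gamma(e_l,e_{l'})$. By independence of the three subsamples,
\[
\E\mu^4\le\frac1n\int\Bigl|\E\prod_{l=1}^4W(e_l)\Bigr|\,\Bigl|\E\prod_{l=1}^4z_1(e_l)\Bigr|\,\Bigl|\E\prod_{l=1}^4Y(e_l)\Bigr|\,d\nu^{\otimes4}.
\]
The first factor is $\lesssim\epsilon$ and the third is $\lesssim1$. Because $z_1$ is a sum of independent centered terms, the second is the absolute value of
\[
\frac{n(n-1)(\Gamma_{12}\Gamma_{34}+\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23})+n\,\E\prod_lY(e_l)}{n^2t^2},
\]
which is $\lesssim\sum_{l<l'}\Gamma_{ll'}^2+1/n$. If $e_l$ and $e_{l'}$ are opposite edges of the cycle, then $\int\Gamma_{ll'}^2\,d\nu^{\otimes4}=\|\Gamma\|_{\HS}^2\lesssim\Lambda_t^2T^2$. Suppose instead that they share a vertex $x$. The covariance operator of $Y(x,\cdot)$ has norm $\lesssim\Lambda_t$ by \eqref{eq:row} and trace $\lesssim T$, so its squared Hilbert--Schmidt norm is $\lesssim\Lambda_tT$. Integrating over $x$ and the remaining vertex gives $\int\Gamma_{ll'}^2\,d\nu^{\otimes4}\lesssim\Lambda_tT^3$. Using $T/n\le\Lambda_t$, we conclude that
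\[
\E\mu^4\lesssim\frac\epsilon n\Bigl(\Lambda_t^2T^2+\Lambda_tT^3+\frac{T^4}n\Bigr)\lesssim\epsilon\Lambda_t^2T^2 .
\]
Theorem~\ref{thm:latala} and Jensen's inequality now give $\E\|X\|\lesssim\epsilon^{1/4}\sqrt{\Lambda_tT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We first bound the error outside $D_0\times D_0$. Let $J\asymp N$ be the number of blocks used for $\hat\sigma$. By Chebyshev's inequality, each block average of $\tu_i(x)^2$ leaves $[\frac12,\frac32]$ with probability at most $1/4$. Hoeffding's inequality then gives $\P(x\notin D_0)\le e^{-J/8}$. Whatever the value of $\hat\sigma$, the truncation of $\hat k_1$ and the threshold on $\hat k_3$ ensure that
\[
|F(x,y)|\le\frac1{\rho^2n}\sum_{i\in I_2}|\tu_i(x)\tu_i(y)| .
\]
The right side is independent of $D_0$ and has second moment at most $\kappa^4n^2$. The part of $F-r$ outside $D_0\times D_0$ therefore has expected Hilbert--Schmidt norm $\lesssim nTe^{-J/16}$. For $c_0$ small enough, this is $\lesssim e^{-2t}T/N$.

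On $D_0\times D_0$ we use Lemma~\ref{lem:decomp} and the bound $\E\|H\|_{\HS}\lesssim\sqrt\epsilon\,T$, which follows from \eqref{eq:tail}. Under Assumption~\ref{ass:main}, the norm of $F-r$ on this set is at most a constant times
\[
\mcB(\rho)+\rho\|A\circ H\|+\rho^3\|H\|_{\HS}+\rho\|W\circ z_1\circ z_2\| .
\]
Note that $\rho^3T\le\rho\sqrt{\Lambda_tT}\lesssim tV$. By Lemmas~\ref{lem:signal} and~\ref{lem:noise}, the last three terms have expectation $\lesssim e^{-3t}(\mcB(\rho)+tV)$. Altogether,
\[
\|\hat C_t-C\|\lesssim\mcB\bigl(\sqrt{t/N}\bigr)+Z,\qquad Z\ge0,\qquad\E Z\lesssim e^{-2t}\bigl(\mcB\bigl(\sqrt{t/N}\bigr)+V\bigr).
\]
This proves \eqref{eq:oracle} in expectation, and Markov's inequality gives the probability bound. Under \eqref{eq:four} alone, Lemma~\ref{lem:decomp} yields $|F-r|\lesssim\rho A+\rho H$ on $D_0\times D_0$. Since $\rho\,\E\|H\|_{\HS}\lesssim e^{-2t}T/\sqrt N$, the same conclusion holds with $T/\sqrt N$ in place of $V$.
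\end{proof}

\section{Sums of Independent Random Operators}\label{sec:operators}

\subsection{Background}

The noncommutative Khintchine inequality would cost a factor $\sqrt{\log p}$ in a $p$-dimensional version of Lemma~\ref{lem:noise}. Bandeira, Boedihardjo and van Handel \cite{BBvH} showed how to move this factor to a lower-order term by comparing a Gaussian matrix with a free model, and Brailovskaya and van Handel \cite{BvH} extended the theory to independent sums. Their norm bounds involve the dimension and the operator norm of the covariance of the entries. We follow the interpolation of \cite{BBvH}, but estimate the crossing terms by the Hilbert--Schmidt norm of that covariance. The resulting error in the \emph{unnormalized} trace does not depend on the dimension.

For a centered random Hilbert--Schmidt operator $X$, let $\Cov X$ denote its covariance as a random vector in the Hilbert space of such operators.

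\begin{theorem}\label{thm:latala}
Let $X_1,\dots,X_n$ be independent, centered, self-adjoint random operators on a real separable Hilbert space, with $\E\|X_i\|_{\HS}^4<\infty$. Let $X=\sum_iX_i$ and
\[
\mathsf v:=\|\E X^2\|^{1/2},\qquad\gamma:=\|\Cov X\|_{\HS}^{1/2},\qquad\mu:=\Bigl(\sum_i\E\tr X_i^4\Bigr)^{1/4}.
\]
Then $\E\|X\|\le c\,(\mathsf v+\gamma+\mu)$ for an absolute constant $c$.
\end{theorem}

For a symmetric matrix with independent entries $x_{ij}$, $i\le j$, the right side is of order $\max_i(\sum_j\E x_{ij}^2)^{1/2}+(\sum_{ij}\E x_{ij}^4)^{1/4}$. This special case is Lata\l a's theorem \cite{Lat}.

\subsection{Comparison with a Block Wigner Matrix}

Let $G=\sum_ag_aA_a$, where the $A_a$ are real symmetric $p\times p$ matrices and the $g_a$ are independent standard normal variables. For $m\ge2$, let $\bH$ be the $m\times m$ block matrix whose blocks $\bH_{jl}=\bH_{lj}$, $j\le l$, are independent copies of $G/\sqrt m$.

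\begin{lemma}\label{lem:free}
For all $\theta\in\R$, $\ \bigl|\E\tr e^{\mathrm i\theta G}-\frac1m\E\tr e^{\mathrm i\theta\bH}\bigr|\le\frac14\theta^4\|\Cov G\|_{\HS}^2$.
\end{lemma}

\begin{proof}
We first record a bound for crossing terms. If $P=\sum_ag_aP_a$ and $Q=\sum_bg_bQ_b$ are Gaussian matrices of the same size and $U_1,\dots,U_4$ are unitary, then
\begin{equation}\label{eq:cross}
\Bigl|\sum_{a,b}\tr(P_aU_1Q_bU_2P_aU_3Q_bU_4)\Bigr|\le\|\Cov P\|_{\HS}\|\Cov Q\|_{\HS}.
\end{equation}
Indeed, the sum equals
\[
\sum_{i,j,k,l}\Bigl(\sum_a(P_a)_{ij}(P_a)_{kl}\Bigr)\Bigl(\sum_b(U_1Q_bU_2)_{jk}(U_3Q_bU_4)_{li}\Bigr).
\]
The first array lists the entries of $\Cov P$. The second lists those of $(U_1\otimes U_3)(\sum_bQ_b\otimes Q_b)(U_2\otimes U_4)$, whose Hilbert--Schmidt norm is $\|\Cov Q\|_{\HS}$. So \eqref{eq:cross} follows from Cauchy--Schwarz.

Let $\bD$ be block diagonal with $m$ independent copies of $G$, independent of $\bH$, and let $\bX_s=\sqrt s\,\bD+\sqrt{1-s}\,\bH$. Summing over independent blocks,
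\[
\|\Cov\bD\|_{\HS}^2=m\|\Cov G\|_{\HS}^2,\qquad\|\Cov\bH\|_{\HS}^2=(2-1/m)\|\Cov G\|_{\HS}^2 .
\]
Hence the covariances of $\bD$, $\bH$ and $\bX_s$ all have Hilbert--Schmidt norm at most $\sqrt m\|\Cov G\|_{\HS}$. For $P=\sum_ag_aP_a$ define the map $\mathcal S_P(B)=\sum_aP_aBP_a$. Duhamel's formula and Gaussian integration by parts give, for $0<s<1$,
\begin{equation}\label{eq:interp}
\frac d{ds}\E\tr e^{\mathrm i\theta\bX_s}=-\frac{\theta^2}2\int_0^1\E\tr\bigl[(\mathcal S_{\bD}-\mathcal S_{\bH})(U)\,U'\bigr]\,d\tau,
\qquad U=e^{\mathrm i\tau\theta\bX_s},\quad U'=e^{\mathrm i(1-\tau)\theta\bX_s}.
\end{equation}
The law of $\bX_s$ is invariant under conjugation by signed permutations of the blocks, so $\E U=B\otimes I_m$ for some $p\times p$ matrix $B$. Both $\mathcal S_{\bD}$ and $\mathcal S_{\bH}$ map this matrix to $\E[GBG]\otimes I_m$. The integrand in \eqref{eq:interp} is therefore $\Delta_{\bD}-\Delta_{\bH}$, where
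\[
\Delta_P:=\E\tr[\mathcal S_P(U)U']-\tr[\mathcal S_P(\E U)\,\E U'].
\]
Write $\bX_s=\sum_bg_bQ_b$. We use the Gaussian covariance identity
\[
\E[\varphi\psi]-\E\varphi\,\E\psi=\int_0^1\sum_b\E\bigl[\partial_b\varphi(g)\,\partial_b\psi(\varrho g+\sqrt{1-\varrho^2}\,g')\bigr]\,d\varrho,
\]
with $g'$ an independent copy of $g$, applied to the entries of $U$ and $U'$. By Duhamel's formula, $\partial_bU$ is $\mathrm i\tau\theta$ times an average of matrices $U_1Q_bU_2$ with $U_1,U_2$ unitary and not depending on $b$. The same holds for $\partial_bU'$ with $1-\tau$ in place of $\tau$. Thus $\Delta_P$ is $-\tau(1-\tau)\theta^2$ times an average of sums of the form \eqref{eq:cross}, and $|\Delta_{\bD}|,|\Delta_{\bH}|\le\frac14\theta^2m\|\Cov G\|_{\HS}^2$. Integrate \eqref{eq:interp} over $s$ and divide by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latala}]
Compression to a finite-dimensional subspace increases none of $\mathsf v,\gamma,\mu$. By monotone convergence we may therefore assume that the $X_i$ are $p\times p$ matrices. Multiplying them by independent random signs leaves the three parameters unchanged and decreases $\E\|X\|$ by at most a factor of two. So we may also assume that each $X_i$ has a symmetric law.

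Let $G_i$ be independent centered Gaussian matrices with $\Cov G_i=\Cov X_i$, and let $G=\sum_iG_i$. By Wick's formula and the inequality $\tr(BB'BB')\le\tr(B^2B'^2)$ for symmetric matrices,
\[
\E\tr G_i^4\le3\tr[(\E X_i^2)^2]\le3\E\tr X_i^4 .
\]
For symmetric $B,B'$, Duhamel's formula and H\"older's inequality bound the fourth derivative of $s\mapsto\tr e^{\mathrm i\theta(B+sB')}$ by $\theta^4\tr B'^4$. The first three moments of $X_i$ and $G_i$ agree. Replacing the summands one at a time thus changes $\E\tr e^{\mathrm i\theta X}$ by at most $\theta^4\mu^4/6$, and Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:fourier}
\Bigl|\E\tr e^{\mathrm i\theta X}-\frac1m\E\tr e^{\mathrm i\theta\bH}\Bigr|\le\theta^4(\gamma^4+\mu^4).
\end{equation}

Writing $G=\sum_ag_aA_a$, we have $\bH=\sum_aA_a\otimes W_a$ for independent Gaussian Wigner matrices $W_a$ with entries of variance $1/m$. By asymptotic freeness \cite[Theorem 5.4.2]{AGZ}, as $m\to\infty$,
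\[
\frac1m\E\tr\bH^{2j}\longrightarrow\sum_\pi\ \sum_{a\sim\pi}\tr(A_{a_1}\cdots A_{a_{2j}}),
\]
where $\pi$ runs over the noncrossing pairings of $\{1,\dots,2j\}$ and $a\sim\pi$ means that paired indices are equal. There are at most $4^j$ such pairings. Each contributes at most $p\mathsf v^{2j}$, by induction using $\|\sum_aA_aBA_a\|\le\mathsf v^2\|B\|$.

Fix a smooth function $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{(-2,2)}$, and let $\lambda>2\mathsf v$. Integrating \eqref{eq:fourier} against the Fourier transform of $\chi(\cdot/\lambda)$, we find, for an absolute constant $c$,
\[
\P(\|X\|\ge2\lambda)\le\E\tr\bigl[I-\chi(X/\lambda)\bigr]\le\frac{\E\tr\bH^{2j}}{m\lambda^{2j}}+c\,\frac{\gamma^4+\mu^4}{\lambda^4}.
\]
Letting $m\to\infty$ bounds the first term on the right by $p(2\mathsf v/\lambda)^{2j}$, and letting $j\to\infty$ removes it. Integrating the resulting tail bound completes the proof.
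\end{proof}

\section{Minimax Bounds}\label{sec:minimax}

This section proves Theorem~\ref{thm:minimax}.

\subsection{Upper Bound}

The middle term of $\Psi$ is attained by an estimator of Catoni and Giulini \cite{CG}. We include their argument in the form that we need.

\begin{lemma}\label{lem:CG}
Under Assumption~\ref{ass:main}, given numbers $\Lambda\le T$ with $\|C\|\le\Lambda$ and $\tr C\le T$, there is an estimator $\hat C_0$ such that, for every $t\ge1$, $\|\hat C_0-C\|\lesssim t\sqrt{\Lambda T/N}$ with probability at least $1-e^{-t}$.
\end{lemma}

\begin{proof}
Identify $L_2(D)$ with $\ell_2$. Put $\beta=T/\Lambda\ge1$ and $\lambda=\sqrt{\beta/N}/\Lambda$. For unit vectors $f,g$, let $\pi_{f,g}$ be the law of a pair of sequences $(\theta,\theta')$ with independent normal coordinates of variance $1/\beta$ and means $(f,g)$. Its relative entropy with respect to $\pi_{0,0}$ is $\beta$. Let $w_i=(\sum_j\theta_ju_{ij})(\sum_j\theta'_ju_{ij})$, where the series converge almost surely. Define
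\[
\hat Q(f,g):=\frac1{\lambda N}\sum_{i=1}^N\int\psi(\lambda w_i)\,d\pi_{f,g},\qquad\psi(s):=\operatorname{sign}(s)\log(1+|s|+s^2/2).
\]
We have $e^{\psi(s)}\le1+s+s^2/2$, $\ \E\int w_1\,d\pi_{f,g}=\langle f,Cg\rangle$, and
\[
\E\int w_1^2\,d\pi_{f,g}=\E\bigl[(\langle u,f\rangle^2+\|u\|^2/\beta)(\langle u,g\rangle^2+\|u\|^2/\beta)\bigr]\le4\kappa^4\Lambda^2 .
\]
Let $\xi:=\log\int\exp\bigl(\sum_i[\psi(\lambda w_i)-\lambda\E w_i-\lambda^2\E w_i^2/2]\bigr)d\pi_{0,0}$, with expectations taken over the data. Then $\E e^\xi\le1$. By the Donsker--Varadhan inequality, simultaneously for all unit $f,g$,
\[
\hat Q(f,g)-\langle f,Cg\rangle\le2\kappa^4\lambda\Lambda^2+\frac{\beta+\xi}{\lambda N}\lesssim(1+\xi_+)\sqrt{\Lambda T/N}.
\]
The left side is odd in $f$, so the bound holds for its absolute value. Choose $\hat C_0$ from a countable dense family of finite-rank operators so as to minimize $\sup_{f,g}|\hat Q(f,g)-\langle f,\hat C_0g\rangle|$ up to an additive $\sqrt{\Lambda T/N}$. The triangle inequality and $\P(\xi>t)\le e^{-t}$ give the claim.
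\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
The zero estimator has risk at most $\Lambda$, and Lemma~\ref{lem:CG} gives risk $\lesssim\sqrt{\Lambda T/N}$. If $\ell>c_0N$ or $RN^{-(1-q)/2}>\Lambda$, the third term of $\Psi$ is $\gtrsim\Lambda$ and there is nothing more to prove. Otherwise, apply Corollary~\ref{cor:rate} with $t=\ell$.
\end{proof}

\subsection{Lower Bound}\label{ssec:lower}

The prior and the row-by-row testing argument below are those of Cai and Zhou \cite{CZ}. What changes is the choice of parameters and the bound on the $\chi^2$-divergence.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:minimax}]
By scaling we may take $\Lambda=1$, so that $R,T\ge1$. Let $m=\lceil4T\rceil$ and $L=T/(R^2N^q)$.

\emph{Choice of parameters:} There are an integer $1\le s\le\sqrt T$ and a number $\delta\in(0,1]$ with
\begin{equation}\label{eq:params}
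\Psi/2\le s\delta\le1,\qquad s\delta^q\le R,\qquad N\delta^2\le\log(1+m/s^2).
\end{equation}
If $L\ge1$, take $\delta=1\wedge\sqrt{\ell/N}$ and $s=\lfloor R\delta^{-q}\wedge\delta^{-1}\rfloor$. Since $\delta\ge N^{-1/2}$, we have $s^2\le R^2N^q=T/L$, and so $\log(1+m/s^2)\ge\log(1+4L)\ge\ell$. Also $2s\delta\ge1\wedge R\delta^{1-q}\ge\Psi$. If $L<1$, take $\delta=N^{-1/2}$ and $s=\lfloor\sqrt{T\wedge N}\rfloor$. Then $s\delta^q\le R\sqrt L\le R$, $m/s^2\ge4$ and $2s\delta\ge1\wedge\sqrt{T/N}\ge\Psi$. In either case, set $\varepsilon=\delta/4$.

\emph{The prior:} Draw $\theta$ uniformly from $\{0,1\}^m$. Independently, draw $(S_1,\dots,S_m)$ uniformly among the tuples of $s$-element subsets of $\{1,\dots,m\}$ in which each index lies in at most $2s$ of the sets. Cyclic intervals show that such tuples exist. Let
\[
B_{ij}=\varepsilon\theta_i\one\{j\in S_i\},\qquad\Sigma=\begin{pmatrix}I_m&B\\B^\top&I_m\end{pmatrix}.
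\]
The off-diagonal row sums of $\Sigma$ are at most $2s\varepsilon\le1/2$, so $\frac12I\preceq\Sigma\preceq\frac32I$. Divide $D$ into $2m$ cells of equal volume, and let $u=\sqrt{m/5}\,X_i$ on the $i$th cell, with $X\sim N(0,\Sigma)$. Then $C$ acts as $\Sigma/10$ on the step functions and vanishes on their orthogonal complement. We have $\|C\|\le1$ and $\tr C=m/5\le T$, and the integral in \eqref{eq:class} is at most $(1+2s\varepsilon^q)/10\le R$. So the law of $u$ belongs to $\mcP(q,R,1,T)$.

\emph{Reduction to testing:} Given an estimator $\hat C$, let $\hat B$ be the upper right block of the compression of $10\hat C$ to the step functions. Put $\hat\theta_i=\one\{(\hat B\one)_i>s\varepsilon/2\}$. Since $B\one=s\varepsilon\theta$,
\begin{equation}\label{eq:hamming}
10\|\hat C-C\|\ge\frac{\|(\hat B-B)\one\|_2}{\sqrt m}\ge\frac{\|(\hat B-B)\one\|_1}{m}\ge\frac{s\varepsilon}2\cdot\frac{\#\{i:\hat\theta_i\ne\theta_i\}}m .
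\end{equation}
We show below that $\P(\hat\theta_i\ne\theta_i)\ge1/4$ for each $i$. The last fraction in \eqref{eq:hamming} then has mean at least $1/4$, and so it is at least $1/8$ with probability at least $1/7$. As $s\varepsilon\ge\Psi/8$, both lower bounds follow.

\emph{Bounding the divergence:} Fix $i$ and condition on $(\theta_j,S_j)_{j\ne i}$. Then $S_i$ is uniform among the $s$-element subsets of the set $J$ of indices that lie in fewer than $2s$ of the other sets. Counting incidences shows that $|J|\ge m/2$. Let $p_0$ be the density of $X$ when $\theta_i=0$, and $p_S$ its density when $\theta_i=1$ and $S_i=S$. Under all of them, the coordinates other than $X_i$ have the same covariance $\Sigma'$. Their covariance with $X_i$ is $0$ under $p_0$, and under $p_S$ it is the vector $b_S=\varepsilon\one_S$ supported in the second block.

For symmetric matrices $E,E'$ of norm less than one, Gaussian integration gives $\int\phi_{I+E}\,\phi_{I+E'}/\phi_I=\det(I-EE')^{-1/2}$, where $\phi_\Xi$ is the $N(0,\Xi)$ density. After whitening with respect to $p_0$, the perturbation defining $p_S$ is $E=e_ia^\top+ae_i^\top$, with $a=\Sigma'^{-1/2}b_S$ orthogonal to $e_i$ and $\|a\|^2\le2s\varepsilon^2\le1/8$. The product of two such matrices is $\langle a,a'\rangle e_ie_i^\top+aa'^\top$. Therefore
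\[
\int\frac{p_Sp_{S'}}{p_0}=\bigl(1-b_S^\top\Sigma'^{-1}b_{S'}\bigr)^{-1}.
\]
By a Neumann series, the absolute row and column sums of $\Sigma'^{-1}$ are at most $2$. The numbers $w_j=\sum_{l\in S'}|(\Sigma'^{-1})_{jl}|$ thus satisfy $0\le w_j\le2$ and $\sum_jw_j\le2s$, and $|b_S^\top\Sigma'^{-1}b_{S'}|\le\varepsilon^2\sum_{j\in S}w_j\le1/8$. For fixed $S'$, averaging over $S$ gives
\begin{align*}
\E_S\Bigl(\int\frac{p_Sp_{S'}}{p_0}\Bigr)^N&\le\E_S\prod_{j\in S}e^{2N\varepsilon^2w_j}\le\Bigl(\frac1{|J|}\sum_{j\in J}e^{2N\varepsilon^2w_j}\Bigr)^s\\
&\le\Bigl(1+\frac{s}{|J|}\bigl(e^{4N\varepsilon^2}-1\bigr)\Bigr)^s\le\exp\Bigl(\frac{2s^2}m\bigl(e^{4N\varepsilon^2}-1\bigr)\Bigr).
\end{align*}
The second step is Maclaurin's inequality, and the third uses convexity of the exponential on $[0,2]$. By \eqref{eq:params}, $e^{4N\varepsilon^2}-1\le(1+m/s^2)^{1/4}-1\le m/(4s^2)$. Hence the $\chi^2$-divergence of $\E_S\,p_S^{\otimes N}$ from $p_0^{\otimes N}$ is at most $e^{1/2}-1<1$. Their total variation distance is then at most $1/2$, and so $\P(\hat\theta_i\ne\theta_i)\ge1/4$.
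\end{proof}

\section{Error Analysis for the Data-driven Threshold}\label{sec:adaptive}

We prove Theorem~\ref{thm:adaptive} by Lepski's method \cite{Lep}, which requires a rough estimate of $V$. We decrease $c_0$ if necessary; this does not affect the earlier results.

\begin{lemma}\label{lem:pilot}
Under Assumption~\ref{ass:main}, for $1\le t_0\le c_0N$ there are statistics $\hat\Lambda\le\hat T$, computed from the samples in $I_0$, such that with probability at least $1-e^{-t_0}$,
\[
\tr C\le\hat T\le4\tr C,\qquad\|C\|\le\hat\Lambda\lesssim\|C\|+t_0\tr C/N .
\]
\end{lemma}

\begin{proof}
Form $J=\lceil8t_0\rceil$ disjoint blocks of size $m=\lfloor n/J\rfloor$ in $I_0$. For small $c_0$ we have $m\ge48\kappa^4$ and $m\asymp N/t_0$. In each block compute
\[
\tau=\frac1m\sum_i\|u_i\|^2,\qquad\lambda=\sup_{\|f\|\le1}\frac1m\sum_i|\langle u_i,f\rangle| .
\]
By symmetrization and contraction \cite[Lemma 6.3, Theorem 4.12]{LT}, $\E\lambda\lesssim\|C\|^{1/2}+(\tr C/m)^{1/2}$. For a top unit eigenvector $f$ of $C$, H\"older's inequality gives $\E|\langle u,f\rangle|\ge\|C\|^{1/2}/\kappa^2$. Also $\var\|u\|^2\le\kappa^4(\tr C)^2$. By the inequalities of Chebyshev and Markov, each of the events
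\[
\tfrac12\tr C\le\tau\le2\tr C,\qquad\lambda\ge\|C\|^{1/2}/(2\kappa^2),\qquad\lambda\le12\,\E\lambda
\]
fails with probability at most $1/12$. By Hoeffding's inequality, all three hold in more than half of the blocks with probability at least $1-e^{-J/8}$. Take $\hat T=2\operatorname{median}(\tau)$ and $\hat\Lambda=\hat T\wedge4\kappa^4\operatorname{median}(\lambda)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $\hat V=\sqrt{\hat\Lambda\hat T/N}+\hat T/N$. For integers $t_0\le t\le c_0N$, put $b_t=c_1\mcB(\sqrt{t/N})$ and $v_t=c_1e^{-t}\hat V$. Let $\hat C_0$ be the estimator of Lemma~\ref{lem:CG}, computed from the samples in $I_1$ with parameters $\hat\Lambda,\hat T$ (and zero if $\hat\Lambda=0$). Let $v_0=c\,t_0\hat V$ for a large enough $c=c(\kappa)$. By Theorem~\ref{thm:oracle}, Lemmas~\ref{lem:CG} and~\ref{lem:pilot}, and a union bound, with probability at least $1-4e^{-t_0}$,
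\[
V\le\hat V\lesssim\sqrt{t_0}\,V,\qquad\|\hat C_0-C\|\le v_0,\qquad\|\hat C_t-C\|\le b_t+v_t\quad\text{for all }t .
\]
We work on this event. Let $\hat t$ be the largest $t$ such that $\|\hat C_t-\hat C_s\|\le4v_s$ for all $t_0\le s\le t$. We claim that
\begin{equation}\label{eq:lepski}
\|\hat C_{\hat t}-C\|\le6e\min_t(b_t+v_t).
\end{equation}
Recall that $b_t$ is nondecreasing and $v_t$ is decreasing. If $b_{t_0}>v_{t_0}$, the error is at most $4v_{t_0}+b_{t_0}+v_{t_0}\le6b_{t_0}$, which proves \eqref{eq:lepski}. Otherwise, let $t_*$ be the largest $t$ with $b_t\le v_t$. Then $\|\hat C_{t_*}-\hat C_s\|\le2v_{t_*}+2v_s\le4v_s$ for $s\le t_*$. So $\hat t\ge t_*$, and the error is at most $6v_{t_*}$. Now $v_{t_*}\le v_t$ for $t\le t_*$, while $v_{t_*}=ev_{t_*+1}\le eb_t$ for $t>t_*$. This proves \eqref{eq:lepski}.

Define $\hat C^{\mathsf A}=\hat C_{\hat t}$ if $\|\hat C_{\hat t}-\hat C_0\|\le2v_0$, and $\hat C^{\mathsf A}=\hat C_0$ otherwise. In the first case the error is at most $3v_0$. In the second, $\|\hat C_0-C\|\le v_0<\|\hat C_{\hat t}-C\|$. Either way,
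\[
\|\hat C^{\mathsf A}-C\|\le3v_0\wedge\|\hat C_{\hat t}-C\| .
\]
Since $\sqrt{t_0}\,e^{-t}\le e^{-t/2}$ for $t\ge t_0$, this gives \eqref{eq:adaptive}.

For (i), take $t=t_0\vee\lceil2\ell\rceil$ and use \eqref{eq:schur} and \eqref{eq:Vbound}. For (ii), note that $\Psi<\Lambda$. If $\Psi=\sqrt{\Lambda T/N}$, then $V\le2\Psi$ and the first term of \eqref{eq:adaptive} suffices. Otherwise $\Psi=R(\ell/N)^{(1-q)/2}$. Then $RN^{-(1-q)/2}\le\Lambda$, and $\Psi\le\sqrt{c_0/3}\,R$ forces $3\ell\le c_0N$. So (i) applies.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have shown that the difficulty of estimating a weighted $L_q$-sparse covariance operator is determined, up to constants, by its sparsity level, norm and trace. Neither the regularity of the sample paths nor their expected supremum is needed. Two questions are left open.

\begin{itemize}
\item \emph{Four moments}: Under \eqref{eq:four}, Corollary~\ref{cor:rate} has $\log(e+T/(RN^{q/2}))$ in place of $\ell$. This is of the optimal order when $T/\Lambda\ge N^\beta$ for a fixed $\beta>1$, since then $\Lambda T/(R^2N^q)\ge(T/\Lambda)^{1-1/\beta}$ in the setting of that corollary. We have not determined whether Theorem~\ref{thm:minimax} holds in the whole range under an $L_4$--$L_2$ equivalence.
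\item \emph{Simpler estimators}: The ratio in \eqref{eq:estimator} supplies the cancellation used to bound $\mu$ in Lemma~\ref{lem:noise}, and we have made no attempt to optimize the constants. Our results do not say whether the estimator of \cite{AS}, run with a lower threshold and no sample splitting, attains the same rate.
\end{itemize}

\end{document}
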